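\documentclass[12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}

\title{Oka fibres of holomorphic submersions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
L\'arusson proved that the Oka fibres of a holomorphic submersion lie over a $G_\delta$ subset of the base. We give a simpler proof, which exhibits the complement of this subset as a countable union of images of compact sets of maps. It needs no quantitative form of the Oka property, treats compact and noncompact fibres alike, and replaces Siu's Stein neighbourhood theorem by one Levi form computation. We also recover L\'arusson's semicontinuity theorems and his criterion for a limit of compact Oka fibres to be Oka.
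\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
Oka manifolds are the targets for which maps from Stein manifolds obey the classical approximation and interpolation theorems, up to topological obstructions. The notion has its origin in the work of Gromov \cite{Gromov}, and Forstneri\v c showed that it amounts to Runge approximation on convex sets \cite{Forstneric1, Forstneric2}. We are concerned with how it varies in a family.

Let $\pi:X\to B$ be a surjective holomorphic submersion with fibres $X_t=\pi^{-1}(t)$, and let $O_\pi=\{t\in B: X_t \text{ is Oka}\}$. L\'arusson proved that $O_\pi$ is $G_\delta$ (\cite{Larusson}, Corollary 8 for proper $\pi$ and Theorem 17 in general). Even for proper $\pi$, the set $O_\pi$ need not be closed (\cite{Forstneric-Larusson}, Corollary 5), and a recent preprint of Wu and Zhou \cite{Wu-Zhou} gives projective families in which it is dense and of measure zero.

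The proof in \cite{Larusson}, which is the only one we know of, attaches numerical invariants to each compact fibre and shows that their finiteness characterises the Oka property. It then establishes a semicontinuity theorem, with a loss of domain, and absorbs the loss by interlacing the sets on which the invariants are finite. Noncompact fibres require modified invariants. The analytic input is a lemma on deforming maps into nearby fibres, which rests on Siu's theorem that Stein subvarieties have Stein neighbourhoods \cite{Siu}.

We simplify both halves of this argument. First, we dispense with the invariants and work with the maps themselves. The maps that obstruct the Oka property can be arranged in countably many compact sets, and $B\setminus O_\pi$ is the union of their projections (Theorem \ref{t:gdelta}). Second, we do not use Siu's theorem. Only a neighbourhood of a compact piece of a graph is needed, and for this we write down a plurisubharmonic defining function (Lemma \ref{l:stein}). A reader who grants Siu's theorem may skip that lemma.

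Two ideas are retained from \cite{Larusson}: the use of rational polytopes, and the deformation of maps along lifted vector fields (Lemma \ref{l:deform}). Patching local defining functions with squares of cutoffs is an idea from Demailly's proof of Siu's theorem \cite{Demailly}; see also Col\c toiu \cite{Coltoiu}. For a graph, the cutoffs can be chosen to depend on the source variable alone, which makes the computation short.

The last section is not needed for Theorem \ref{t:gdelta}. In it we derive the two semicontinuity theorems of \cite{Larusson} for compact fibres (Theorem \ref{t:semi}) and the resulting criterion for limit fibres (Corollary \ref{c:limit}).

From Stein theory we use two textbook facts. A complex manifold is Stein if and only if it has a smooth strictly plurisubharmonic exhaustion (Grauert; see \cite{Hormander}, Theorem 5.2.10). On a Stein manifold, a surjective morphism of holomorphic vector bundles is surjective on global sections (by Cartan's Theorem B; see \cite{Hormander}, Theorem 7.4.3). All manifolds are second countable.

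\section{The convex approximation property and test maps}

\noindent
Fix a complete Riemannian metric on $X$, with distance $d$, and compact sets $L_1\subset L_2\subset\cdots$ whose interiors cover $X$. Let $D_j$ be the closed ball of radius $j$ about the origin in $\C^k$. A map is called holomorphic on a compact set if it is defined and holomorphic near that set.

The fibre $X_t$ is \emph{Oka} if, for all $k\geq 1$ and all nonempty compact convex $K\subset\C^k$, every holomorphic map $K\to X_t$ is a uniform limit on $K$ of holomorphic maps $\C^k\to X_t$. It suffices to have approximation by holomorphic maps $D_j\to X_t$ with $j$ arbitrarily large. Indeed, since balls are convex, we can then approximate repeatedly, with errors $\epsilon/2,\epsilon/4,\ldots$, on balls exhausting $\C^k$. As $d$ is complete and $X_t$ is closed, the approximants converge to an entire map within $\epsilon$ of the original one on $K$.

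By a \emph{polytope} we mean a subset of some $\C^k$ that has nonempty interior and is the convex hull of finitely many points of $\mathbb Q[i]^k$. There are countably many polytopes, and every compact convex set has a neighbourhood basis consisting of them.

\begin{definition}
Let $P$ be a polytope and $j\in\N$, with $P\subset D_j$. The set $\mathscr T(P,j)$ of \emph{test maps} consists of the $j$-Lipschitz maps $f:P\to L_j$ that are holomorphic in the interior of $P$ and take values in a single fibre, denoted $X_{b(f)}$. We call $f\in\mathscr T(P,j)$ \emph{good} if there is a holomorphic map $g:D_j\to X_{b(f)}$ with $d(f,g)<1/j$ on $P$, and \emph{bad} otherwise.
\end{definition}

By the Arzel\`a--Ascoli theorem, $\mathscr T(P,j)$ is compact in the topology of uniform convergence. The map $b:\mathscr T(P,j)\to B$ is continuous.

\begin{proposition}
\label{p:test}
The fibre $X_t$ is Oka if and only if no $\mathscr T(P,j)$ contains a bad map $f$ with $b(f)=t$.
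\end{proposition}

\begin{proof}
$\Rightarrow$ Let $f\in\mathscr T(P,j)$ with $b(f)=t$, and let $a$ be an interior point of $P$. The maps $z\mapsto f(a+s(z-a))$, $0<s<1$, are holomorphic near $P$ and tend to $f$ uniformly as $s\to1$. Each of them can be approximated on $P$ by entire maps to $X_t$, so $f$ is good.

$\Leftarrow$ Let $f:K\to X_t$ be holomorphic, with $K$ compact and convex. Choose a polytope $P\supset K$ in the domain of $f$. For all large $j$, the map $f|P$ belongs to $\mathscr T(P,j)$, so it lies within $1/j$ of a holomorphic map $D_j\to X_t$. We saw above that this suffices.
\end{proof}

\section{The set of Oka fibres}

\noindent
We now prove the main result. The fibres of $\pi$ need not be compact.

\begin{theorem}[L\'arusson]
\label{t:gdelta}
The set $O_\pi$ is $G_\delta$ in $B$.
\end{theorem}

The point is that goodness is an open condition. This will follow from the second of two lemmas.

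\begin{lemma}
\label{l:stein}
Let $g:V\to Y$ be a holomorphic map from a Stein open set $V\subset\C^k$ to a complex manifold $Y$, and let $S\subset V$ be compact. Then the graph of $g|S$ lies in a Stein open subset $N$ of $V\times Y$.
\end{lemma}

\begin{proof}
Let $\psi$ be a smooth strictly plurisubharmonic exhaustion of $V$, and let $c>\max_S\psi$. Choose smooth real functions $\chi_1,\ldots,\chi_\ell$ on $V$ with compact supports $S_i$, such that $\sum\chi_i^2\geq 1$ on $\{\psi\leq c\}$ and $g(S_i)$ lies in the domain of a chart $\phi_i$ of $Y$. Put
\[ h_i(z,y)=\phi_i(y)-\phi_i(g(z)), \]
and let $\Delta(z,y)$ be the distance from $y$ to $g(z)$ in a complete Riemannian metric on $Y$. By compactness, there are $\delta,M>0$ such that at all points with $z\in S_i$ and $\Delta<\delta$, the map $h_i$ is defined and
\[ \Delta^2/M\leq |h_i|^2\leq M\Delta^2. \]
On $T=\{\psi<c,\ \Delta<\delta\}\subset V\times Y$, define the smooth function
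\[ \rho=\sum a_i^2|h_i|^2, \qquad a_i=e^{C|z|^2}\chi_i(z), \]
where $C>0$ is to be chosen. Here and below, sums are over those $i$ for which $z\in S_i$. Note that $\rho\geq\Delta^2/M$ and that $\rho$ vanishes on the graph of $g$.

Along a holomorphic curve $\zeta\mapsto(z(\zeta),y(\zeta))$ in $T$, write a prime for $\partial/\partial\zeta$ and $\mathcal L$ for $\partial^2/\partial\zeta\partial\bar\zeta$. Since $a_i$ is real and $h_i$ is holomorphic,
\[ \mathcal L(a_i^2|h_i|^2)=|a_ih_i'+2a_i'h_i|^2+2\big(a_i\mathcal La_i-|a_i'|^2\big)|h_i|^2. \]
Moreover,
\begin{align*}
a_i\mathcal La_i-|a_i'|^2 &= e^{2C|z|^2}\big(C\chi_i^2|z'|^2+\chi_i\mathcal L\chi_i-|\chi_i'|^2\big) \\
&\geq e^{2C|z|^2}(C\chi_i^2-A)|z'|^2,
\end{align*}
with $A>0$ depending only on $\chi_1,\ldots,\chi_\ell$. Take $C=\ell AM^2$. Then
\[ \sum(C\chi_i^2-A)|h_i|^2\geq(C/M-\ell AM)\Delta^2=0, \]
so $\mathcal L\rho\geq\sum|a_ih_i'+2a_i'h_i|^2\geq 0$. If $z'=0$ and $y'\neq0$, the last sum is $\sum a_i^2|d\phi_i(y')|^2>0$. If $z'\neq 0$, then $\mathcal L\psi>0$.

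Let $\eta=\delta^2/(4M)$ and $N=\{(z,y)\in T:\rho<\eta\}$. By what we have just shown,
\[ \frac1{c-\psi}+\frac1{\eta-\rho} \]
is strictly plurisubharmonic on $N$. It is an exhaustion, because $\Delta<\delta/2$ on $N$. Hence $N$ is Stein.
\end{proof}

The next lemma is Lemma 11 of \cite{Larusson} for domains in $\C^k$. As there, we follow the proof of Ehresmann's theorem.

\begin{lemma}
\label{l:deform}
Let $V\subset\C^k$ be a Stein open set, $\Omega\Subset V$ be open, and $g:V\to X_s$ be holomorphic. For $t$ near $s$, there are maps $g_t:\Omega\to X_t$ such that $g_s=g|\Omega$ and $g_t(z)$ is holomorphic in $(z,t)$.
\end{lemma}

\begin{proof}
We may assume that $B$ is a ball in $\C^m$ centred at $s=0$. Take $N\subset V\times X$ from Lemma \ref{l:stein}, with $S=\overline\Omega$. The map $p:N\to\C^m$, $p(z,x)=\pi(x)$, is a submersion. As $N$ is Stein, it carries holomorphic vector fields $\xi_1,\ldots,\xi_m$ such that $dp(\xi_\mu)$ is the $\mu$-th standard basis vector.

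For $t$ near $0$ and $z$ in the compact set $\overline\Omega$, the integral curve of $\sum t_\mu\xi_\mu$ starting at $(z,g(z))$ exists up to time $1$. Its endpoint depends holomorphically on $(z,t)$ and is taken to $t$ by $p$. Let $g_t(z)$ be the $X$-component of the endpoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gdelta}]
Let $f\in\mathscr T(P,j)$ be good, with approximant $g$ holomorphic on an open ball $V\supset D_j$. Apply Lemma \ref{l:deform} with $D_j\subset\Omega\Subset V$. The function
\[ \tilde f\mapsto\max_P d\big(\tilde f,g_{b(\tilde f)}\big) \]
is defined and continuous near $f$ in $\mathscr T(P,j)$, and is less than $1/j$ at $f$. Thus the good maps form an open set. The bad maps therefore form a compact set, whose image under $b$ is compact. By Proposition \ref{p:test}, $B\setminus O_\pi$ is the union of these countably many images.
\end{proof}

\section{Semicontinuity for compact fibres}

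\noindent
Now let $\pi$ be proper. Fix a point $0\in B$ and a Hermitian metric $\omega$ on $X$, and let $d_t$ be the distance defined by $\omega|X_t$. Since $\pi$ is smoothly locally trivial, $d_t(x,y)$ is continuous in $(t,x,y)$, where $x,y\in X_t$. The following invariants were introduced in \cite{Larusson}.

\begin{definition}
Let $K\subset U\subset V\Subset\C^k$, with $K$ nonempty and compact and $U,V$ open, and let $r,\epsilon>0$. Set
\[ \sigma_{U,V}(t)=\sup_{\substack{f:U\to X_t \text{ hol.}\\ \lVert f^*\omega\rVert_U\leq r}}\ \inf_{\substack{g:V\to X_t\text{ hol.}\\ d_t(f,g)<\epsilon\text{ on }K}}\lVert g^*\omega\rVert_V, \]
where the norms are supremum norms and $\inf\varnothing=\infty$. Define $\tau_{U,V}(t)$ by the same formula, with $\leq r$ replaced by $<r$ and $<\epsilon$ replaced by $\leq\epsilon$.
\end{definition}

Clearly $\tau_{U,V}\leq\sigma_{U,V}$. The next two results are Theorems 7 and 12 and Corollary 14 of \cite{Larusson}.

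\begin{theorem}
\label{t:semi}
Fix $K$, $r$, $\epsilon$, and let $t_n\to0$ in $B$.

{\rm (a)} If $V_1\Subset V_2$ and $V_2$ is Stein, then $\limsup\sigma_{U,V_1}(t_n)\leq\sigma_{U,V_2}(0)$.

{\rm (b)} If $U_2\Subset U_1$ and $U_1$ is Stein, then $\tau_{U_1,V}(0)\leq\liminf\tau_{U_2,V}(t_n)$.
\end{theorem}

\begin{corollary}
\label{c:limit}
Let $t_n\to0$, with each $X_{t_n}$ Oka. Then $X_0$ is Oka if and only if the fibres $X_{t_n}$ are uniformly Oka, that is, $\sup_n\sigma_{U,V}(t_n)<\infty$ for all $K,U,V,r,\epsilon$ with $K$ convex.
\end{corollary}

Part (a) is proved in the same way as Theorem \ref{t:gdelta}. The argument for (b) is essentially L\'arusson's.

\begin{proof}[Proof of Theorem \ref{t:semi}]
(a) Let $\mathscr F$ be the space of holomorphic maps $f$ from $U$ into a fibre $X_{b(f)}$ with $\lVert f^*\omega\rVert_U\leq r$, in the compact-open topology. By Arzel\`a--Ascoli, $b:\mathscr F\to B$ is proper, and hence closed. Let $\mathscr G(V,R)$ be the set of $f\in\mathscr F$ for which there is a holomorphic map $g:V\to X_{b(f)}$ with $d_{b(f)}(f,g)<\epsilon$ on $K$ and $\lVert g^*\omega\rVert_V<R$. Both inequalities are strict, so Lemma \ref{l:deform}, with $V_1\Subset\Omega\Subset V_2$, gives
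\begin{equation}
\label{e:interior}
\mathscr G(V_2,R)\subset\operatorname{int}\mathscr G(V_1,R).
\end{equation}
If $R>\sigma_{U,V_2}(0)$, the left side contains $b^{-1}(0)$. As $b$ is closed, the right side contains $b^{-1}(W)$ for some neighbourhood $W$ of $0$. Thus $\sigma_{U,V_1}\leq R$ on $W$.

(b) Let $R>\liminf\tau_{U_2,V}(t_n)$, and pass to a subsequence with $\tau_{U_2,V}(t_n)<R$. Let $f:U_1\to X_0$ be holomorphic with $\lVert f^*\omega\rVert_{U_1}<r$. Deform $f$ by Lemma \ref{l:deform}, with $U_2\Subset\Omega\Subset U_1$. For large $n$ we have $\lVert f_{t_n}^*\omega\rVert_{U_2}<r$, so there are holomorphic maps $g_n:V\to X_{t_n}$ with $d_{t_n}(f_{t_n},g_n)\leq\epsilon$ on $K$ and $\lVert g_n^*\omega\rVert_V<R$. A subsequence converges locally uniformly to a holomorphic map $g:V\to X_0$ with $d_0(f,g)\leq\epsilon$ on $K$ and $\lVert g^*\omega\rVert_V\leq R$. Hence $\tau_{U_1,V}(0)\leq R$.
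\end{proof}

\begin{proof}[Proof of Corollary \ref{c:limit}]
$\Rightarrow$ Choose an open ball $V_2$ with $V\Subset V_2$. Each map in the compact set $b^{-1}(\{0,t_1,t_2,\ldots\})\subset\mathscr F$ can be approximated on $K$ by entire maps into its fibre, so it lies in $\mathscr G(V_2,R)$ for some $R$. By \eqref{e:interior} and compactness, a single $\mathscr G(V,R)$ contains all these maps. Then $\sigma_{U,V}(t_n)\leq R$ for all $n$.

$\Leftarrow$ Let $f:K\to X_0$ be holomorphic, with $K$ compact and convex. Choose convex open neighbourhoods $U_2\Subset U_1$ of $K$ that are relatively compact in the domain of $f$, and take $r>\lVert f^*\omega\rVert_{U_1}$. For every $\epsilon>0$ and every open ball $V\supset U_1$, Theorem \ref{t:semi}(b) gives
\[ \tau_{U_1,V}(0)\leq\sup_n\sigma_{U_2,V}(t_n)<\infty. \]
So $f$ can be approximated on $K$ by holomorphic maps to $X_0$ from arbitrarily large balls. As noted in Section 2, it follows that $X_0$ is Oka.
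\end{proof}

\end{document}
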